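\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Riesz transforms with prescribed norms]{Riesz transforms with prescribed $L^p$ norms\\ on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor of order $p$, which functions of $p\in[2,\infty)$ occur as the $L^p$ norm of the Riesz transform on a complete Riemannian manifold. By the Riesz--Thorin theorem, the norm is a log-convex function of $1/p$. Conversely, let $\Phi\geq1$ be any lower semicontinuous function of this kind, finite or not, with $\Phi(2)=1$. In every dimension $n\geq2$ we construct a manifold of bounded curvature whose Riesz transform has norm comparable to $p\,\Phi(p)$. For $p$ in a compact subinterval of $[2,n)$, the manifold can be chosen with Euclidean volume growth and Gaussian upper heat kernel bounds. The main tool is a reduction to the Hilbert transform on the line, with estimates that are uniform in $p$ and in the geometry.
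\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold and let $\Delta\geq0$ be its Laplace--Beltrami operator. A solution of
$$\Delta^{1/2}u=f\quad\hbox{in}~M$$
satisfies $\|\nabla u\|_2=\|f\|_2$. The corresponding $L^p$ estimate is a bound for the Riesz transform $R_M=\nabla\Delta^{-1/2}$, and its best constant is
$$N_M(p)=\sup\big\{\|R_Mf\|_p:\ f\in C_c^\infty(M),~\|f\|_p=1\big\}\in(0,\infty].$$
Strichartz \cite{Strichartz} asked for which $p$ this number is finite. For $1<p\leq2$ the answer was found recently by Chen, Jiang, Li and Li \cite[Corollary~1.2]{CJLL}:
\begin{equation}\label{small p}
N_M(p)\leq C_p,\quad 1<p\leq2,
\end{equation}
with $C_p$ independent of $M$. For $p>2$ there is no universal bound. What remains of the question, for the class of all complete manifolds, is to decide \emph{which functions $N_M$ can occur on $[2,\infty)$}.

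There is one evident restriction. Let us call $\Phi:[2,\infty)\to[1,\infty]$ \emph{admissible} if $\Phi(2)=1$ and $\log\Phi$ is a convex, lower semicontinuous function of $1/p$. By the Riesz--Thorin theorem and Fatou's lemma, $\max\{1,N_M\}$ is admissible for every $M$. Our main theorem says that there is no other restriction, up to a factor $p$, which is the size of the norm on $\R^n$.

\begin{thm}\label{Thm:main}
Let $n\geq2$ and let $\Phi$ be admissible. There is a complete connected $n$-dimensional manifold $M$, with bounded sectional curvature, such that
$$C^{-1}p\,\Phi(p)\leq N_M(p)\leq Cp\,\Phi(p),\quad\hbox{for all}~2\leq p<\infty.$$
The constant $C$ depends only on $n$.
\end{thm}

These manifolds have very thin parts. For exponents below the dimension, the same freedom is already present in the classical setting of doubling manifolds with Gaussian upper bounds.

\begin{thm}\label{Thm:Euclid}
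Let $n\geq3$, $2<p_1<n$, and let $\Phi$ be admissible. There is a complete connected $n$-dimensional manifold $M$ of bounded geometry such that balls of radius $r$ have volume comparable to $r^n$, the heat kernel satisfies $h_t(x,y)\leq Ct^{-n/2}e^{-d(x,y)^2/Ct}$, and
$$C^{-1}\Phi(p)\leq N_M(p)\leq C\Phi(p),\quad\hbox{for all}~2\leq p\leq p_1.$$
The constant $C$ depends only on $n$ and $p_1$.
\end{thm}

Thus boundedness of the Riesz transform on some $L^p$ spaces carries no quantitative information beyond interpolation.

\begin{cor}\label{Cor}
The following hold in each dimension $n\geq2$.
\begin{enumerate}[(a)]
\item For every nondecreasing $\omega:[2,\infty)\to[1,\infty)$ there is an $M$ such that $c\,\omega(p)\leq N_M(p)<\infty$ for all $p\geq2$, with $c>0$.
\item If $2<p_0<\infty$ and $\omega:[2,p_0)\to[1,\infty)$ increases to infinity, however slowly, there is an $M$ with $N_M(p_0)=\infty$ and $N_M\leq C\omega$ on $[2,p_0)$.
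\item The sets of the form $\{1<p<\infty:N_M(p)<\infty\}$ are exactly the intervals $(1,p_0)$ with $2<p_0\leq\infty$ and $(1,p_0]$ with $2\leq p_0<\infty$.
\end{enumerate}
\end{cor}

Under nonnegative Ricci curvature $N_M$ is finite everywhere \cite{Bakry}, and it grows at most linearly as $p\to\infty$ \cite{CaDr}. Another sufficient condition is given in \cite{CDLY}. The failure for large $p$ on a connected sum of two copies of $\R^n$ goes back to \cite{CD}. The exact range is known for cones \cite{Li}, for Euclidean and asymptotically conic ends \cite{CCH,GH}, and for certain nondoubling ends \cite{HS}. See also \cite{Amenta} for manifolds where it is $(1,2]$, and \cite{He} for bounds modulo harmonic gradients. Under volume doubling and the Poincar\'e inequality the range is always open \cite{AC,CJKS}. Theorem \ref{Thm:Euclid} shows that Euclidean volume growth and Gaussian upper bounds cannot replace these hypotheses. All these works treat particular classes of manifolds. We know of no earlier description of the possible functions $N_M$, and we have not seen the question in print in this quantitative form. We do not decide whether the factor $p$ can be removed from Theorem \ref{Thm:main} for all $\Phi$ with $\Phi(p)\geq cp$.

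A convex function is a supremum of affine functions, and we realize each affine function by one handle. Join two points of a flat cylinder, at distance $D$, by a hyperbolic collar whose waist has length about $w$. If $wD$ is small, the collar carries almost no flux, so the Riesz transform along the cylinder is still close to the Hilbert transform. However, the whole difference of potential between the two points is lost across the waist. This amplifies the $L^p$ norm by the factor $w^{1/p}D^{1/p'}$, whose logarithm is affine in $1/p$. To make this precise we separate the circular means of a function from its other angular modes. The means solve an ordinary differential equation, and they control the other modes by a Saint-Venant argument in the spirit of \cite{Toupin}. The splitting of the resolvent integral and the comparison with a model resolvent follow the scheme of \cite{CCH,Carron,HS}. What we need in addition is that every constant be independent of $p$, of the number of handles and of their sizes.

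In Section \ref{Section:proof} we build the manifolds and prove the results above, taking Theorems \ref{Thm:means} and \ref{Thm:Hilbert} and Lemma \ref{lem:trace} for granted. Section \ref{Section:line} derives those two theorems from an estimate on the tubes and an estimate on the handles. Section \ref{Section:estimates} contains the proofs of these estimates and of Lemma \ref{lem:trace}.

\section{The manifolds and their Riesz transforms}\label{Section:proof}

All our operators are real, so we work with real functions. This affects the norms by at most a factor $2$.

\subsection{Preliminaries on admissible functions and resolvents}

\begin{lem}\label{lem:lines}
Let $\Phi$ be admissible and $0<\e<1$. There is a sequence of pairs of positive numbers $(D_j,w_j)$, possibly finite or empty, such that
\begin{equation}\label{params}
D_j\geq\e^{-1},\qquad\sum_jw_jD_j\leq\e,
\end{equation}
and such that $\Psi(p):=\max\{1,\sup_jw_j^{1/p}D_j^{1/p'}\}$ satisfies $e^{-1}\e^2\Phi\leq\Psi\leq\Phi$.
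\end{lem}

\begin{proof}
Write $\log\Phi(p)=\phi(x)$, where $x=1/2-1/p\in[0,1/2)$. If $\phi(x)=\infty$ for all $x>0$, let $\sigma_j=j^2$. Otherwise let $\sigma_j=\inf_{x>0}(\phi(x)+j)/x$. We claim that
$$\phi(x)-1\leq\sup_{j\geq1}(\sigma_jx-j)\leq\phi(x).$$
Only the left inequality in the second case needs an argument. The function $\phi$ is the supremum of its affine minorants $sx-c$, and each of them has $c\geq0$. If $j\geq1$ is an integer in $[c,c+1]$, then $s\leq\sigma_j$, and so $sx-c\leq\sigma_jx-j+1$.

Now put $D_j=\e e^{\sigma_j/2-j}$ and $w_j=\e e^{-\sigma_j/2-j}$. Then $w_jD_j=\e^2e^{-2j}$ and $w_j^{1/p}D_j^{1/p'}=\e e^{\sigma_jx-j}$. We discard the pairs with $D_j<\e^{-1}$, for which $w_j^{1/p}D_j^{1/p'}\leq D_j<\e^{-1}$, and relabel the rest.
\end{proof}

Let $G_\lambda=(\Delta+\lambda^2)^{-1}$. On every $L^p$ we have $\|G_\lambda\|\leq\lambda^{-2}$ and $\|\Delta G_\lambda\|\leq2$. For $f\in C_c^\infty(M)$ and $0<\alpha<\beta\leq\infty$ we write
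$$u_{\alpha,\beta}=\int_\alpha^\beta G_\lambda f\,d\lambda.$$
Our manifolds have infinite volume. Hence, by the spectral theorem, for each $\beta>0$,
\begin{equation}\label{split}
\tfrac\pi2R_Mf=\nabla u_{\beta,\infty}+\lim_{\alpha\to0}\nabla u_{\alpha,\beta}\quad\hbox{in}~L^2.
\end{equation}

\begin{lem}\label{lem:high}
Suppose that $\operatorname{Ric}\geq-a^2$, with $a>0$. For $2\leq p<\infty$ and $\beta>0$,
$$\|\nabla(\Delta+a^2)^{-1}\|_{p\to p}\leq C_a\,p,\qquad\|\nabla u_{\beta,\infty}\|_p\leq C_{a,\beta}\,p\,\|f\|_p.$$
\end{lem}

\begin{proof}
Let $L=\Delta+a^2$. The theorem of Bakry \cite{Bakry}, in the quantitative form of Carbonaro and Dragi\v cevi\'c \cite{CaDr}, states that $\|\nabla L^{-1/2}\|_{p\to p}\leq12(p-1)$ for $p\geq2$. Since $\|L^{-1/2}\|\leq1/a$ and $\|L(L+\lambda^2)^{-1}\|\leq2$, we get $\|\nabla(L+\lambda^2)^{-1}\|\leq24p/a$ for all $\lambda\geq0$. The second estimate follows from the identity
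$$\int_\beta^\infty G_\lambda\,d\lambda=\frac\pi2L^{-1/2}-\int_0^\beta(L+\lambda^2)^{-1}d\lambda+a^2\int_\beta^\infty(L+\lambda^2)^{-1}G_\lambda\,d\lambda.\qedhere$$
\end{proof}

\subsection{The case of surfaces}\label{sub:surface}

Take $(D_j,w_j)$ from Lemma \ref{lem:lines}, where $\e\leq1/10$ is a small absolute constant. Let $\ell_j=1/w_j$, and note that $w_j\leq\e^2$ and $\ell_j\geq D_j$. In this subsection, in Section \ref{Section:line} and in Subsections \ref{sub:tubes} and \ref{sub:handles}, $C$ denotes an absolute constant. In particular, it does not depend on $\e$, on $p$ or on the sequence.

\subsubsection{The surface}

Let $\T=\R/\Z$. Fix a compact pair of pants $P$, with a smooth metric which is a product near its three boundary circles, each of length $1$. Define
$$a_1=0,\qquad b_j=a_j+D_j,\qquad a_{j+1}=b_j+4^j,$$
and let $Z$ be the set of the points $a_j,b_j$ that correspond to our pairs. For each $z\in Z$, cut the flat cylinder $\R\times\T$ along $\{z\}\times\T$ and insert a copy $P_z$ of $P$. Then join the free boundary circle of $P_{a_j}$ to that of $P_{b_j}$ by a flat cylinder
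$$H_j=[0,\ell_j]\times\T,$$
with $t=0$ at $P_{a_j}$. We call $H_j$ a \emph{handle}, and $(\R\setminus Z)\times\T$ the \emph{main tube}. We obtain a surface $M$ with a complete metric $g_0$ of bounded geometry. The subscript $0$ will refer to $g_0$.

Fix a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. Let $\rho=1$ outside the handles, and
$$\rho(t)=1+\vartheta(t)\vartheta(\ell_j-t)\,\frac{\ell_j}{\pi}\sin\frac{\pi t}{\ell_j}\quad\hbox{on}~H_j.$$
Then $\rho\simeq1+\min\{t,\ell_j-t\}$ and $|\rho'|+|\rho\rho''|\leq C$. The metric of $M$ is
$$g=\rho^{-2}g_0.$$
It is complete. On a handle its curvature is $\rho\rho''-\rho'^2$, so the curvature of $M$ is bounded by $C$. Each handle has area at most $C$. Moreover,
\begin{equation}\label{conformal}
\Delta=\rho^2\Delta_0,\qquad\|h\|_p=\|\rho^{-2/p}h\|_{p,0},\qquad\|\nabla u\|_p=\|\rho^{1-2/p}\nabla_0u\|_{p,0}.
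\end{equation}

\subsubsection{Circular means}

Let $u$ be a smooth function on $M$. We denote by $U(s)$, $s\in\R\setminus Z$, its mean over the circle $\{s\}\times\T$ of the main tube, and by $W_j(t)$ its mean over the circle $\{t\}\times\T$ of $H_j$. The symbol $U'$ always means the pointwise derivative on $\R\setminus Z$. We set
$$\delta_j(u)=W_j(\ell_j)-W_j(0),\qquad A(u)=\|U'\|_{L^p(\R)}+\|\Delta u\|_p.$$
The means of $f$ and $u_{\alpha,\beta}$ on the main tube are written $\bar f$ and $U_{\alpha,\beta}$. Finally, let
$$K_\lambda(s)=-\tfrac12\operatorname{sgn}(s)e^{-\lambda|s|},\qquad k_{\alpha,\beta}=\int_\alpha^\beta K_\lambda\,d\lambda.$$

\begin{proof}[Proof of Theorem \ref{Thm:main} for $n=2$]
Let $f\in C_c^\infty(M)$ with $\|f\|_p=1$. Then $\|\Delta u_{\alpha,\e}\|_p\leq2$, and Theorem \ref{Thm:Hilbert} gives $A(u_{\alpha,\e})\leq Cp$.

\noindent\textbf{The upper bound.}
By \eqref{m3}, $\|\nabla u_{\alpha,\e}\|_p\leq Cp\Psi(p)$, uniformly in $\alpha$. By \eqref{split}, Lemma \ref{lem:high} and Fatou's lemma, $N_M(p)\leq C_\e\,p\Psi(p)$.

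\noindent\textbf{A test function.}
Let $I=(a,b)$ be an interval of length $L\geq\e^{-1}$. We have
$$\|(y-a)^{-1}\|_{L^{p'}(b,\infty)}=(p-1)^{1/p'}L^{-1/p}\geq\tfrac p3L^{-1/p}.$$
So there is an $f\geq0$ with $\|f\|_p=1$, constant on circles and supported in the main tube over $(b,\infty)\setminus Z$, such that
$$\int\frac{\bar f(y)}{y-a}\,dy\geq\frac p6L^{-1/p}.$$
If $s\in I$, $y\in\operatorname{supp}\bar f$ and $\alpha$ is small enough, then
$$k_{\alpha,\e}(s-y)\geq\frac12\int_\alpha^\e e^{-\lambda(y-a)}\,d\lambda\geq\frac1{4(y-a)}.$$
Hence $k_{\alpha,\e}*\bar f\geq\frac p{24}L^{-1/p}$ on $I$. Let $\psi:I\to[0,1]$ satisfy $\int_I\psi\geq L/2$. By Theorem \ref{Thm:Hilbert}, for $\e$ small enough,
\begin{equation}\label{test}
\int_I\psi\,U_{\alpha,\e}'\,ds\geq\Big(\frac1{48}-C\e^{1/4}\Big)pL^{1/p'}\geq\frac p{50}L^{1/p'}.
\end{equation}

\noindent\textbf{The lower bound on the main tube.}
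Take $I\subset(-\infty,0)$, and let $\psi$ be the tent function of height $1$ on $I$. For a vector field $X$, put
$$\Lambda X=L^{-1/p'}\int_{I\times\T}\psi\,\langle X,\partial_s\rangle.$$
This functional is continuous on $L^2$, and $|\Lambda X|\leq\|X\|_p$. Since $\|u_{\e,\infty}\|_p\leq\e^{-1}$, an integration by parts gives $|\Lambda\nabla u_{\e,\infty}|\leq2/(\e L)$. We use \eqref{split} and \eqref{test}, and let $L\to\infty$, to obtain
\begin{equation}\label{lower1}
\tfrac\pi2N_M(p)\geq p/50.
\end{equation}

\noindent\textbf{The lower bound on a handle.}
Take $I=(a_j,b_j)$ and $\psi=1$. By \eqref{test} and \eqref{m2},
$$\delta_j(u_{\alpha,\e})\geq\tfrac p{50}D_j^{1/p'}-Cp.$$
Consider the functional
$$\Lambda_jX=w_j^{1/p}\int_{\ell_j/4}^{3\ell_j/4}\int_\T\langle X,\partial_t\rangle_g\,d\theta\,dt.$$
On this part of the handle $\rho\simeq\ell_j$ and the area is comparable to $w_j$. Thus $\Lambda_j$ is continuous on $L^2$ and, by H\"older's inequality, $|\Lambda_jX|\leq C\|X\|_p$. By \eqref{m4},
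$$\Lambda_j\nabla u_{\alpha,\e}\geq\tfrac p{100}w_j^{1/p}D_j^{1/p'}-Cp.$$
Now \eqref{split} and Lemma \ref{lem:high} give $p\,w_j^{1/p}D_j^{1/p'}\leq CN_M(p)+C_\e\,p$. Together with \eqref{lower1}, this shows that $p\Psi(p)\leq C_\e N_M(p)$. Since $\e$ is an absolute constant, $\Psi\simeq\Phi$ and the proof is complete.
\end{proof}

\subsection{The case of higher dimensions}

\begin{proof}[Proof of Theorem \ref{Thm:main} for $n\geq3$]
Let $M'=M\times\T^{n-2}$, where $M$ is the surface above, and let $E$ be the average over the torus. On functions with $Ef=f$, the operator $R_{M'}$ acts as $R_M$. Hence $N_{M'}\geq N_M$.

Suppose instead that $Ef=0$. The heat kernel of the torus converges exponentially to $1$, so $\|e^{-t\Delta}f\|_p\leq C_ne^{-t}\|f\|_p$. Therefore $\|G_\lambda f\|_p\leq C_n\|f\|_p$ for all $\lambda>0$. It follows that
$$\|(\Delta+a^2)u_{\alpha,1}\|_p\leq C_n\|f\|_p,$$
where $-a^2<0$ is a fixed lower bound for the Ricci curvature. By Lemma \ref{lem:high} and \eqref{split}, $\|R_{M'}f\|_p\leq C_np\|f\|_p$. Thus $N_{M'}(p)\leq N_M(p)+C_np$.
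\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
For (a), take $\log\Phi$ finite, convex and piecewise affine in $1/p$, with slopes that grow fast enough as $p\to\infty$.

For (b), let $\log\Phi$ be the supremum of all affine functions of $1/p$ that are at most $0$ at $p=2$ and at most $\log\omega$ on $[2,p_0)$. Then $\Phi$ is admissible and $\Phi\leq\omega$ on $[2,p_0)$. Given $K$, choose $2<q<p_0$ with $\log\omega(q)\geq K$. The affine function equal to $0$ at $q$ and to $K$ at $p_0$ belongs to the family. So $\Phi(p_0)=\infty$.

In (c), only the listed intervals can occur, by \eqref{small p} and interpolation. The open ones occur by (a) and (b). For the others, take $\Phi=1$ on $[2,p_0]$ and $\Phi=\infty$ elsewhere.
\end{proof}

\subsection{The case of Euclidean volume growth}\label{sub:Euclid}

In this subsection and in Subsection \ref{sub:trace}, constants may depend on $n$ and $p_1$. We replace each thin handle by a lattice of thick ones.

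Apply Lemma \ref{lem:lines} with $\e=20^{-n}$, and put $\theta_j=w_j/D_j$ and $s_j=\theta_j^{-1/n}$. Then
$$w_j^{1/p}D_j^{1/p'}=D_j\theta_j^{1/p},\qquad D_j\theta_j^{1/2}\leq1,\qquad s_j\geq20.$$
We discard the indices with $D_j\theta_j^{1/p_1}<1$, which does not change $\Psi$ on $[2,p_1]$. For the remaining ones, $s_j\leq D_j$. If none remains, we take $M=\R^n$. Otherwise choose $R_j\geq10D_j$ with $D_j^nR_j^{1-n/p_1}\leq2^{-j}$, and points $x_j\in\R^n$ such that the balls $B(x_j,R_j)$ are disjoint. Let
$$Y_j=(x_j+s_j\Z^n)\cap B(x_j,D_j),\qquad Y=\bigcup_jY_j,$$
so that $\#Y_j\simeq\theta_jD_j^n$. For a function $h$ on $\R^n$, define
$$Th(z)=\int_{\R^n}(1+|z-y|)^{1-n}h(y)\,dy,\quad z\in Y.$$
Lemma \ref{lem:trace} states that, for $2\leq p\leq p_1$,
\begin{equation}\label{trace}
\|T\|_{L^p\to\ell^p(Y)}\leq C\Psi(p),\qquad\|T\|_{L^{p'}\to\ell^{p'}(Y)}\leq C.
\end{equation}

Take two copies $\Omega^\pm$ of $\R^n\setminus\bigcup_{z\in Y}B(z,1)$. For each $z$, join the two boundary spheres by a copy of one fixed neck $\mathbb{S}^{n-1}\times[-1,1]$, whose metric makes the union smooth. This is our manifold $M$, and it has bounded geometry. Let $Q_z(r)$ be the neck at $z$ together with the two annuli $\{1\leq|x-z|<r\}$. Let $\varpi:M\to\R^n$ be the Lipschitz map that is the identity on $\Omega^\pm$ and projects each neck onto its sphere. Fix a cutoff $\chi$ on $\R^n$ that vanishes on the balls $B(z,2)$, equals $1$ outside the balls $B(z,3)$, and has the same profile around each $z$.

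\begin{proof}[Proof of Theorem \ref{Thm:Euclid}]
\textbf{Volume and heat kernel.}
Let $\zeta\in C_c^\infty(M)$, and let $m_z^\pm$ be its means over the two annuli of $Q_z(3)$. Define $\zeta^\pm$ on $\R^n$ as $\chi\,\zeta|_{\Omega^\pm}+(1-\chi)m_z^\pm$ on $B(z,3)$, and as $\zeta|_{\Omega^\pm}$ elsewhere. By the Poincar\'e inequality on an annulus,
\begin{equation}\label{extension}
\|\nabla\zeta^\pm\|_{L^2(\R^n)}\leq C\|\nabla\zeta\|_{L^2(\Omega^\pm)}.
\end{equation}
We apply the Euclidean Sobolev inequality to $\zeta^\pm$, and the Sobolev--Poincar\'e inequality on each $Q_z(3)$. This gives $\|\zeta\|_{2n/(n-2)}\leq C\|\nabla\zeta\|_2$. That inequality implies the lower volume bound and the Gaussian upper bound, see \cite[Chapters~3 and~4]{SC}. The upper volume bound holds because $\varpi$ is Lipschitz and $M$ has bounded geometry. In particular,
\begin{equation}\label{green}
0\leq G_\lambda(x,y)\leq Cd(x,y)^{2-n}e^{-c\lambda d(x,y)}.
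\end{equation}

\noindent\textbf{The upper bound.}
Let $\|f\|_p=1$ and $v_\lambda=G_\lambda f$, and put
$$\gamma_z=\int_0^1\big\||v_\lambda|+|\nabla v_\lambda|\big\|_{L^p(Q_z(3))}\,d\lambda.$$
We use interior elliptic estimates on $Q_z(4)$, and then \eqref{green} separately for the parts of $f$ inside and outside $Q_z(5)$. We obtain
$$\gamma_z\leq C\int_0^1\|\Delta v_\lambda\|_{L^p(Q_z(4))}\,d\lambda+C\|f\|_{L^p(Q_z(5))}+C\int_M\frac{|f(y)|\,dy}{(1+|z-\varpi y|)^{n-1}}.$$
The last integral is at most $CTh(z)$. Here $h$ is the sum of the restrictions of $|f|$ to $\Omega^+$ and $\Omega^-$ and of the functions $\|f\|_{L^p(Q_z(3))}\one_{B(z,1)}$. By \eqref{trace}, $\|(\gamma_z)\|_{\ell^p}\leq C\Psi(p)$. This bounds $\nabla u_{\alpha,1}$ on the sets $Q_z(3)$.

Let $\Gamma_\lambda$ be the resolvent kernel of $\R^n$, so that $|\nabla\Gamma_\lambda(x)|\leq C|x|^{1-n}$. On each sheet,
$$\nabla(\chi v_\lambda)=\nabla\Gamma_\lambda*(\chi f)+\nabla\Gamma_\lambda*([\Delta,\chi]v_\lambda).$$
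Integrate over $\alpha<\lambda<1$. The first term gives a Mikhlin multiplier, uniformly in $\alpha$. The second is bounded by $C|\cdot|^{1-n}*B$, where $B\geq0$ is supported in the balls $B(z,3)$ and $\|B\|_{L^p(B(z,3))}\leq C\gamma_z$. We have
$$|\cdot|^{1-n}*B\leq\big(|\cdot|^{1-n}\one_{B(0,8)}\big)*B+C\sum_z\gamma_z(1+|\cdot-z|)^{1-n}.$$
The last sum is $T^*\gamma$. By the second bound in \eqref{trace}, the right hand side has $L^p$ norm at most $C\Psi(p)$. Lemma \ref{lem:high} and \eqref{split} now give $N_M(p)\leq C\Psi(p)$.

\noindent\textbf{The lower bound.}
We may assume that $N_M(p)<\infty$. By \eqref{small p} and interpolation, $N_M(p')\leq C$ and $1\leq N_M(p)N_M(p')$, so that $N_M(p)\geq c$. The orthogonal projection $\Pi=R_MR_M^*$ onto the $L^2$ closure of the gradients satisfies $\|I-\Pi\|_{p\to p}\leq CN_M(p)$. We test it on a closed form, as in \cite{CCH}.

Fix $j$ and let $m=\#Y_j$. Choose $\phi\in C_c^\infty(M)$ as follows. On $\Omega^+$ it equals $1$ on $B(x_j,2D_j)$, vanishes outside $B(x_j,3D_j)$, and has gradient at most $C/D_j$. On $\Omega^-$ it vanishes. On each neck over $Y_j$ it is one fixed function going from $1$ to $0$, and it vanishes on the other necks. Write $\nabla\phi=X_1+X_2$, with $X_1$ supported in $\Omega^+$ and $X_2$ in the necks. Since $(I-\Pi)X_2=-(I-\Pi)X_1$,
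\begin{equation}\label{hodge}
\|(I-\Pi)X_2\|_2^2=-\langle(I-\Pi)X_1,X_2\rangle\leq CN_M(p)D_j^{n/p-1}m^{1/p'}.
\end{equation}

Let $\zeta\in C_c^\infty(M)$ and $\xi=\nabla\zeta-X_2$. As $\zeta^\pm=m_z^\pm$ on $B(z,1)$, we have $|m_z^\pm|\leq CT(|\nabla\zeta^\pm|)(z)$. So \eqref{extension} and \eqref{trace} with $p=2$ give $\sum_z|m_z^\pm|^2\leq C\|\xi\|_2^2$. For $z\in Y_j$ we have $\xi=\nabla(\zeta-\phi)$ on $Q_z(3)$, and therefore
$$|m_z^+-1-m_z^-|\leq C\|\xi\|_{L^2(Q_z(3))}.$$
Hence $m\leq C\|\xi\|_2^2$. Taking the infimum over $\zeta$, we get $m\leq C\|(I-\Pi)X_2\|_2^2$. With \eqref{hodge} and $m\simeq\theta_jD_j^n$, this yields $D_j\theta_j^{1/p}\leq CN_M(p)$. Thus $\Psi(p)\leq CN_M(p)$.
\end{proof}

\section{The reduction to the line}\label{Section:line}

We return to the surface of Subsection \ref{sub:surface}. Throughout, $2\leq p<\infty$, and $\e$ is smaller than a suitable absolute constant. We say that $u$ is \emph{regular} if it is smooth, $\nabla u\in L^2$ and $\Delta u\in L^2\cap L^p$. The functions $G_\lambda f$, and $u_{\alpha,\beta}$ with $\beta<\infty$, are regular for $f\in C_c^\infty(M)$. If $u$ is regular, then $U',U''\in L^2(\R\setminus Z)$. Since the points of $Z$ are $1$-separated, $U'$ is bounded, and so $A(u)<\infty$. We write $e_z=\|\nabla u\|_{L^2(P_z)}$.

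\begin{thm}[Control by the circular means]\label{Thm:means}
If $u$ is regular, then
\begin{align}
\|(e_z)\|_{\ell^p(Z)}&\leq CA(u),\label{m1}\\
\Big|\delta_j(u)-\int_{a_j}^{b_j}U'\,ds\Big|&\leq CA(u),\label{m2}\\
\|\nabla u\|_p&\leq C\Psi(p)A(u)+Cp\|\Delta u\|_p,\label{m3}\\
w_j^{1/p}\Big|\int_{\ell_j/4}^{3\ell_j/4}W_j'\,dt-\tfrac12\delta_j(u)\Big|&\leq Cp\|\Delta u\|_p.\label{m4}
\end{align}
\end{thm}

\begin{thm}[Comparison with the Hilbert transform]\label{Thm:Hilbert}
Let $f\in C_c^\infty(M)$ and $0<\alpha<\beta\leq\e$. Then
$$\|U_{\alpha,\beta}'-k_{\alpha,\beta}*\bar f\|_{L^p(\R)}\leq C\e^{1/4}p\|f\|_p,\qquad A(u_{\alpha,\beta})\leq Cp\|f\|_p.$$
\end{thm}

Both theorems rest on the next two estimates, which are proved in Subsections \ref{sub:tubes} and \ref{sub:handles}. Let $\bar u'$ be the function on $M$ that equals $U'$ on the main tube, $W_j'$ on $H_j$, and $0$ on the sets $P_z$.

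\begin{thm}[Estimate on the tubes]\label{Thm:tubes}
If $u$ is regular and $0\leq\gamma\leq1$, then
$$\|\rho^\gamma\nabla_0u\|_{p,0}\leq C\big(\|\rho^\gamma\bar u'\|_{p,0}+\|\rho^\gamma\Delta_0u\|_{p,0}\big).$$
\end{thm}

\begin{thm}[Estimate on the handles]\label{Thm:handles}
Let $u$ be smooth and write $W_j'=w_j\delta_j(u)+r_j$. Then, with the norms on the left taken on $(0,\ell_j)$ with respect to $dt$,
$$\|r_j\|_\infty+\|r_j\|_p+p^{-1}\|\rho^{1-2/p}r_j\|_p\leq C\|\Delta u\|_{L^p(H_j)}.$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{Thm:means}]
By the trace and Poincar\'e inequalities on $P$, the means of $u$ over the three boundary circles of $P_z$ differ by at most $Ce_z$. Hence
\begin{equation}\label{delta}
\Big|\delta_j(u)-\int_{a_j}^{b_j}U'\Big|\leq C(e_{a_j}+e_{b_j}),\qquad\Big|\int_{a_j}^{b_j}U'\Big|\leq D_j^{1/p'}\|U'\|_{L^p(a_j,b_j)}.
\end{equation}
By \eqref{conformal}, $\|\rho^\gamma\Delta_0u\|_{p,0}\leq\|\Delta u\|_p$ for $0\leq\gamma\leq1$. Theorem \ref{Thm:tubes} with $\gamma=0$ and Theorem \ref{Thm:handles} give
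$$\|(e_z)\|_{\ell^p}\leq C\|\nabla_0u\|_{p,0}\leq CA(u)+C\big\|\big(w_j^{1/p'}\delta_j(u)\big)\big\|_{\ell^p}.$$
We have $w_jD_j\leq1$ and $w_j^{1/p'}\leq\e$, and the intervals $(a_j,b_j)$ are disjoint. So, by \eqref{delta}, the last term is at most $CA(u)+C\e\|(e_z)\|_{\ell^p}$. As $\|(e_z)\|_{\ell^p}\leq\|\nabla u\|_2<\infty$, we can absorb it and obtain \eqref{m1}. Then \eqref{m2} follows from \eqref{delta}.

Next we take $\gamma=1-2/p$. Since $\|\rho^{1-2/p}\|_{L^p(0,\ell_j)}\leq C\ell_j^{1/p'}$, the same two theorems give
$$\|\nabla u\|_p\leq C\|U'\|_p+C\big\|\big(w_j^{1/p}\delta_j(u)\big)\big\|_{\ell^p}+Cp\|\Delta u\|_p.$$
By \eqref{delta} and \eqref{m1}, the middle term is at most $C\Psi(p)A(u)$. This proves \eqref{m3}.

Finally, the left hand side of \eqref{m4} equals $w_j^{1/p}|\int_{\ell_j/4}^{3\ell_j/4}r_j|$. On this interval $\rho\simeq\ell_j$, so H\"older's inequality bounds it by $C\|\rho^{1-2/p}r_j\|_p$. Theorem \ref{Thm:handles} completes the proof.
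\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Hilbert}]
Assume that $\|f\|_p=1$. For $0<\lambda\leq\e$, let $v=G_\lambda f$ and $F=\Delta v$, so that $\|F\|_p\leq2$. Let $V$ and $W_j$ be the means of $v$, and put $J_j(\lambda)=w_j\delta_j(v)$. By \eqref{m2} and H\"older's inequality, every regular $u$ satisfies
\begin{equation}\label{flux}
w_j|\delta_j(u)|\leq Cw_jD_j^{1/p'}A(u).
\end{equation}

\noindent\textbf{The equation on the line.}
On $\R\setminus Z$ we have $-V''+\lambda^2V=\bar f$. Let $[V]_z$ and $[V']_z$ be the jumps at $z$. By \eqref{m1}, $\|([V]_z)\|_{\ell^p}\leq CA(v)$. Green's formula on the pants gives
$$[V']_{a_j}=-W_j'(0)-\int_{P_{a_j}}F,\qquad[V']_{b_j}=W_j'(\ell_j)-\int_{P_{b_j}}F.$$
By Theorem \ref{Thm:handles}, we can write $[V']_{a_j}=-J_j+\tau_{a_j}$ and $[V']_{b_j}=J_j+\tau_{b_j}$, where $\|(\tau_z)\|_{\ell^p}\leq C$. In the sense of tempered distributions,
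$$-V''+\lambda^2V=\bar f-\sum_z[V']_z\,\boldsymbol\delta_z-\sum_z[V]_z\,\boldsymbol\delta_z',$$
where $\boldsymbol\delta_z$ is the Dirac mass at $z$. We convolve with $e^{-\lambda|s|}/(2\lambda)$, whose derivative is $K_\lambda$. On $\R\setminus Z$ we get
\begin{equation}\label{formula}
V'=K_\lambda*\bar f+\sum_jJ_j(\lambda)\Theta_{j,\lambda}+E_\lambda,
\end{equation}
with $\Theta_{j,\lambda}=K_\lambda(\cdot-a_j)-K_\lambda(\cdot-b_j)$ and
$$E_\lambda=-\sum_z\tau_zK_\lambda(\cdot-z)-\frac\lambda2\sum_z[V]_ze^{-\lambda|\cdot-z|}.$$

\noindent\textbf{Estimate for fixed $\lambda$.}
Since $a_{j+1}-b_j=4^j$, an interval of length $r$ contains at most $C\log(2+r)$ points of $Z$. Thus $\sum_ze^{-\lambda|s-z|}\leq C\lambda^{-1/4}$ for all $s$. By Schur's test, as $p\geq2$,
$$\Big\|\sum_zc_ze^{-\lambda|\cdot-z|}\Big\|_p\leq C\lambda^{-1/4}\lambda^{-1/p}\|c\|_{\ell^p}\leq C\lambda^{-3/4}\|c\|_{\ell^p}.$$
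Consequently,
\begin{equation}\label{E}
\|E_\lambda\|_p\leq C\lambda^{-3/4}\big(1+\lambda A(v)\big).
\end{equation}
If $\lambda D_j\leq1$, a direct computation gives $|\Theta_{j,\lambda}+\one_{(a_j,b_j)}|\leq C\lambda D_je^{-\lambda|\cdot-a_j|}$. Therefore
\begin{equation}\label{Theta}
\begin{aligned}
\|\Theta_{j,\lambda}\|_p&\leq C\lambda^{-1/p},&&\hbox{if}~\lambda D_j>1,\\
\|\Theta_{j,\lambda}+\one_{(a_j,b_j)}\|_p&\leq C(\lambda D_j)^{1/p'}D_j^{1/p},&&\hbox{if}~\lambda D_j\leq1.
\end{aligned}
\end{equation}
In both cases $\|\Theta_{j,\lambda}\|_p\leq CD_j^{1/p}$. By \eqref{flux} and \eqref{params}, the sum in \eqref{formula} has norm at most $C\e A(v)$. Since $\|K_\lambda\|_1=\lambda^{-1}$, we arrive at
$$A(v)\leq C\lambda^{-1}+C(\e+\lambda^{1/4})A(v).$$
For $\e$ small, this gives $A(v)\leq C\lambda^{-1}$. Hence, by \eqref{E} and \eqref{flux},
\begin{equation}\label{fixed}
\|E_\lambda\|_p\leq C\lambda^{-3/4},\qquad|J_j(\lambda)|\leq Cw_jD_j^{1/p'}\lambda^{-1}.
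\end{equation}

\noindent\textbf{Integration in $\lambda$.}
Fix $\alpha_0>0$, and let $X$ be the supremum of $A(u_{\alpha,\beta})$ over $\alpha_0\leq\alpha<\beta\leq\e$. It is finite, because $A(G_\lambda f)\leq C\lambda^{-1}$. We integrate \eqref{formula} over $(\alpha,\beta)$. The term $E_\lambda$ contributes at most $C\e^{1/4}$. We split the contribution of the $j$th handle into three parts.

By \eqref{Theta} and \eqref{fixed}, the range $\lambda>1/D_j$ contributes at most
$$Cw_jD_j^{1/p'}\int_{1/D_j}^\infty\lambda^{-1-1/p}\,d\lambda=Cp\,w_jD_j.$$
In the range $\lambda\leq1/D_j$, the function $\Theta_{j,\lambda}+\one_{(a_j,b_j)}$ contributes at most
$$Cw_jD_j\int_0^{1/D_j}(\lambda D_j)^{1/p'}\,\frac{d\lambda}\lambda\leq Cw_jD_j.$$
The third part is present only when $\alpha<\beta_j:=\min\{\beta,1/D_j\}$. Here we keep the signs. It equals
$$-\one_{(a_j,b_j)}\int_\alpha^{\beta_j}J_j(\lambda)\,d\lambda=-\one_{(a_j,b_j)}\,w_j\delta_j(u_{\alpha,\beta_j}),$$
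and by \eqref{flux} its norm is at most $Cw_jD_jX$. Summing over $j$ with \eqref{params}, we find
\begin{equation}\label{almost}
\|U_{\alpha,\beta}'-k_{\alpha,\beta}*\bar f\|_p\leq C\e^{1/4}+C\e p+C\e X.
\end{equation}

Now $k_{\alpha,\beta}(s)=(e^{-\beta|s|}-e^{-\alpha|s|})/(2s)$, and $e^{-\alpha|s|}$ is the Fourier transform of a probability measure. So convolution with $k_{\alpha,\beta}$ is a constant times a difference of two averages of modulated Hilbert transforms, and its norm on $L^p$ is at most $Cp$. Since $\|\Delta u_{\alpha,\beta}\|_p\leq2\e$, \eqref{almost} gives $X\leq Cp+C\e X$. Hence $X\leq Cp$, uniformly in $\alpha_0$. Inserting this in \eqref{almost} finishes the proof.
\end{proof}

\section{Uniform estimates}\label{Section:estimates}

\subsection{Estimates on the tubes}\label{sub:tubes}

In this subsection all integrals, norms and derivatives refer to $g_0$.

Collapse each circle of the main tube and of the handles, and each $P_z$, to a point. We obtain a metric graph, namely the real line with chords of lengths $\ell_j$. Let $d(x,y)$ be the distance in this graph between the images of $x,y\in M$. It is $1$-Lipschitz in each variable. The edges have length at least $4$, and the chords do not shorten distances on the line. So a ball of radius $r\geq1$ meets at most $Cr$ edges, and $\{y:d(x,y)\leq r\}$ has area at most $Cr^2$. Also, since $\rho\geq1$ and $|\rho'|\leq C$,
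\begin{equation}\label{slow}
\rho(x)\leq C(1+d(x,y))\rho(y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:tubes}]
By \eqref{conformal}, $\nabla_0u$ and $\Delta_0u$ belong to $L^2(g_0)$.

\noindent\textbf{A weighted energy estimate.}
Let $P_z^*$ be the union of $P_z$ and the three adjacent cylinders of length $1$, and let $c_z$ be the mean of $u$ over $P_z^*$. Denote by $\bar u$ the circular mean of $u$ on the main tube and on the handles. We define a locally Lipschitz function $\tilde u$ as follows. It equals $c_z$ on $P_z$. It equals $(1-\tau)c_z+\tau\bar u$ on the circles at distance $\tau\in[0,1]$ from $P_z$. Elsewhere it equals $\bar u$.

Fix $x\in M$ and let $\eta=e^{-\kappa d(x,\cdot)}$, with $0\leq\kappa\leq1$. The Poincar\'e inequalities on $P_z^*$ and on $\T$ give
\begin{equation}\label{poincare}
\|\eta(u-\tilde u)\|_2+\|\eta\nabla_0\tilde u\|_2\leq C\|\eta\nabla_0u\|_2.
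\end{equation}
With $\kappa=0$, this shows that $u-\tilde u\in W^{1,2}(g_0)$. The functions $\eta$ and $\tilde u$ are constant on circles, and $\nabla_0\tilde u=0$ on $P_z$. Therefore
$$\Big|\int\eta^2\nabla_0u\cdot\nabla_0\tilde u\Big|\leq\|\eta\bar u'\|_2\|\eta\nabla_0\tilde u\|_2.$$
Since $g_0$ is complete, we may also integrate by parts:
$$\int\eta^2\nabla_0u\cdot\nabla_0(u-\tilde u)=\int\eta^2(u-\tilde u)\Delta_0u-2\int\eta(u-\tilde u)\nabla_0\eta\cdot\nabla_0u.$$
Adding the two terms, and using \eqref{poincare} and $|\nabla_0\eta|\leq\kappa\eta$, we get
$$\|\eta\nabla_0u\|_2\leq C\big(\|\eta\bar u'\|_2+\|\eta\Delta_0u\|_2\big)+C\kappa\|\eta\nabla_0u\|_2.$$
We fix $\kappa>0$ so small that the last term can be absorbed.

\noindent\textbf{From $L^2$ to $L^p$.}
Let $B_x$ be the ball with center $x$ and a small fixed radius. Then
\begin{equation}\label{interior}
\|\nabla_0u\|_{L^p(B_x)}\leq C\big(\|\nabla_0u\|_{L^2(2B_x)}+\|\Delta_0u\|_{L^p(2B_x)}\big),
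\end{equation}
with $C$ independent of $p$. Indeed, in isothermal coordinates on $2B_x$, the function $u$ is the sum of a harmonic function and a logarithmic potential. The gradient of the potential is given by a locally integrable kernel, and the gradient of the harmonic function is bounded on $B_x$ by its $L^2$ norm on $2B_x$.

Let $h=\rho^\gamma(|\bar u'|+|\Delta_0u|)$. By the energy estimate and \eqref{slow},
$$\rho(x)^{2\gamma}\|\nabla_0u\|_{L^2(2B_x)}^2\leq C\int(1+d(x,y))^2e^{-2\kappa d(x,y)}h(y)^2\,dy.$$
This kernel is symmetric and has bounded integrals, by the area bound above. So it defines an operator on $L^{p/2}$ of norm at most $C$. To conclude, multiply \eqref{interior} by $\rho(x)^\gamma$ and take the $L^p$ norm in $x$.
\end{proof}

\subsection{Estimates on the handles}\label{sub:handles}

\begin{proof}[Proof of Theorem \ref{Thm:handles}]
We omit the index $j$. Let $\bar F$ be the circular mean of $\Delta u$, and let $\mathcal F=\|\Delta u\|_{L^p(H)}$, so that $\|\rho^{-2/p}\bar F\|_p\leq\mathcal F$. The function $r$ has mean zero on $(0,\ell)$, and $r'=W''=-\rho^{-2}\bar F$. Since $H$ has bounded area,
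$$\|r\|_\infty\leq\int_0^\ell\rho^{-2}|\bar F|\,dt\leq C\mathcal F.$$

Let $q=r-r(\ell/2)$. We use Hardy's inequality
$$\Big\|x^{1-2/p}\int_x^\infty h\Big\|_{L^p(0,\infty)}\leq p'\,\|x^{2-2/p}h\|_{L^p(0,\infty)}$$
on each half of the interval, with $x=1+\min\{t,\ell-t\}\simeq\rho$. As $p'\leq2$, it gives
$$\|q\|_p\leq\|\rho^{1-2/p}q\|_p\leq C\mathcal F.$$
We have $r=q-\bar q$, where $\bar q$ is the mean of $q$. Hence $\|r\|_p\leq2\|q\|_p\leq C\mathcal F$. Moreover,
$$\|\rho^{2/p-1}\|_{p'}\leq C\Big(\int_1^\ell x^{-1+1/(p-1)}\,dx\Big)^{1/p'}\leq Cp\,\ell^{1/p}.$$
By H\"older's inequality, $|\bar q|\leq Cp\,\ell^{-1/p'}\mathcal F$. Since $\|\rho^{1-2/p}\|_p\leq C\ell^{1/p'}$, we conclude that $\|\rho^{1-2/p}r\|_p\leq Cp\mathcal F$.
\end{proof}

\subsection{Estimates for the lattices of necks}\label{sub:trace}

It remains to prove \eqref{trace}, which is a trace inequality for the Riesz potential $I_1h=|\cdot|^{1-n}*h$. For the general theory of such inequalities see \cite{Mazya}. We keep the notation of Subsection \ref{sub:Euclid}.

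\begin{lem}\label{lem:trace}
For $p_1'\leq q\leq p_1$,
$$\|T\|_{L^q\to\ell^q(Y)}\leq C\Big(1+\sup_jD_j\theta_j^{1/q}\Big).$$
In particular, \eqref{trace} holds.
\end{lem}

\begin{proof}
Let $h\geq0$ and $h_j=h\one_{B(x_j,R_j)}$. For $z\in Y_j$ we split the integral $Th(z)$ into three regions.

\noindent\textbf{The region $|y-z|<s_j/2$.}
Since $q\leq p_1<n$, the $L^{q'}$ norm of $(1+|\cdot|)^{1-n}$ is at most $C$. So this part is bounded by $C\|h\|_{L^q(B(z,s_j/2))}$. These balls are disjoint, and the total contribution is at most $C\|h\|_q$.

\noindent\textbf{The rest of $B(x_j,R_j)$.}
This part is at most $CI_1h_j(x)$ for every $x\in B(z,s_j/4)$. By H\"older's inequality and the Hardy--Littlewood--Sobolev inequality, the sum of its $q$th powers over $z\in Y_j$ is at most
$$C\theta_j\int_{B(x_j,2D_j)}(I_1h_j)^q\leq C\theta_jD_j^q\|I_1h_j\|_{nq/(n-q)}^q\leq C\theta_jD_j^q\|h_j\|_q^q.$$
We can sum over $j$, because the $h_j$ have disjoint supports.

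\noindent\textbf{The region $|y-x_j|\geq R_j$.}
This part is at most $CR_j^{1-n/q}\|h\|_q$. Its norm in $\ell^q(Y_j)$ is thus at most $CD_j^nR_j^{1-n/p_1}\|h\|_q\leq C2^{-j}\|h\|_q$, which is summable in $j$.

This proves the estimate. For $q\leq2$ we have $D_j\theta_j^{1/q}\leq D_j\theta_j^{1/2}\leq1$, and \eqref{trace} follows.
\end{proof}

\end{document}
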